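\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Et}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\result}[2]{\medskip\noindent{\bf #1.} {\em #2}\medskip}

\begin{document}

\begin{center}
{\Large \bf In Search of Lost Time in Eternal Inflation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf Abstract}
\end{center}
\noindent
Bubbles of terminal vacuum are widely thought to leave an eternally inflating de~Sitter space with a preferred slicing. We show that no such slicing is recorded in the bubbles. We construct a de~Sitter invariant, non-normalizable ensemble of bubble histories, unique up to scale, from which every bubble-free Cauchy surface is recovered by conditioning. We then prove that the bubbles define a covariant time-ordering when inflation ends, and almost surely define none when it is eternal. The youngness paradox therefore always rests on a clock supplied from outside. The ensemble of Garriga, Guth and Vilenkin is the invariant one with a typical eternal point singled out, and we compute how much of its ``memory'' can be read from collisions. For a small nucleation rate $\lambda$, all the observers in a bubble together can locate its center only to within about $3H^4/4\pi\lambda$ curvature radii. We find the optimal error law in this limit.

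\section{Introduction}

A false vacuum that decays slowly enough never finishes decaying \cite{GW}. Its volume grows exponentially, and so does the rate at which it produces pocket universes. On a late time slice most pockets have only just formed, which is the origin of the youngness paradox \cite{Guth}. To state the paradox, however, one must be able to say which of two distant events came first.

Easther and Lim \cite{EL} examined this point using the worldline measure of \cite{ELM}. They observed that in unbroken de~Sitter space a change of slicing reverses the order of two spacelike separated nucleations, and concluded that the paradox is a gauge artifact unless the parent space carries a clock. Two gaps remain. The first is an objection which they attribute to Vilenkin: the bubbles themselves break the symmetry, so their pattern might serve as the clock. The second is that a metastable vacuum needs an initial surface. They closed by asking for a version of eternal inflation in which the time invariance of the parent space survives.

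Other work suggests that there is none. Garriga, Guth and Vilenkin (GGV) \cite{GGV} found that a flat initial surface makes the statistics of bubble collisions inhomogeneous even when it is pushed to $t=-\infty$, so that each bubble has a center. It has been argued that enough collisions would reveal an observer's position relative to this center \cite{Dahlen}. Freivogel, Kleban, Nicolis and Sigurdson \cite{FKNS} showed that the effect is small for one observer in a realistic cosmology, by an estimate that grows without bound with the observer's conformal time. Conformal invariance holds in models without terminal vacua \cite{FK,HSSS}, and terminal vacua have been described as breaking it spontaneously and selecting a slicing \cite{HSSS,Susskind}.

We close both gaps in the model used by GGV, which has one parent vacuum, terminal bubbles with null walls, and a fixed background. We first show that all bubble-free Cauchy surfaces describe a single de~Sitter invariant ensemble (Section \ref{s:ens}). We then prove that no covariant rule can time-order an eternally inflating history, even with access to every bubble that ever forms (Section \ref{s:clock}). Finally, we identify the preferred frame of GGV within the invariant ensemble and determine how well it can be measured (Section \ref{s:mem}).

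The closest precedent for the no-clock theorem is that of Bombelli, Henson and Sorkin \cite{BHS}, who showed that a Poisson sprinkling of Minkowski space defines no preferred frame. Their proof uses an invariant probability law. Here there is no such law, and the conclusion fails for histories in which inflation ends. Our model is closely related to the Poisson hyperplane tessellation of hyperbolic space \cite{GKT,BGR}, whose unbounded cells are known to have no covariant center (see \cite{GKT2}). We also borrow the mass transport principle \cite{BS} and the standard martingale measure on a random cut-out set \cite{SS}. The device of marking two points at infinity is modeled on Sullivan's treatment of geodesic flows \cite{Sullivan} and on Zhan's loop measures \cite{Zhan}.

\section{The Invariant Ensemble}\label{s:ens}

We set $H=1$ and write de~Sitter space as the hyperboloid $P\cdot P=1$ in $\mathbb{R}^{1,4}$, with
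\begin{equation}
P=(\sinh t,\ u\cosh t),\qquad u\in S^3 .
\end{equation}
Its four-volume is $v$, and its symmetry group is $G=SO_0(1,4)$. A point of future infinity is a future null vector $x$ up to scale, which we identify with a point of $S^3$. A bubble nucleated at $P$ fills the causal future $J^+(P)$. At infinity it casts the \emph{shadow} $B_P=\{x: x\cdot P>0\}$, an open cap of angular radius $\theta_t=2\arctan e^{-t}$. Note that $P'\in J^+(P)$ exactly when $B_{P'}\subset B_P$.

Bubbles nucleate at a rate $\lambda$ per unit four-volume, and we put
\begin{equation}
\kappa=\frac{4\pi}{3}\lambda .
\end{equation}
Following \cite{GW}, we sprinkle nucleation points everywhere and regard those that land inside an earlier bubble as fictitious. The others are \emph{physical}. A \emph{history} $\omega$ is a set of nucleation points, finitely many of which precede any given $t$. The space $\Omega$ of histories is mapped to itself by $G$. All sets and rules below are assumed to be Borel measurable.

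The false vacuum $F(\omega)$ is the complement of the bubbles, and the \emph{eternal set} $E(\omega)\subset S^3$ is the complement of their shadows. If $x\in E$, the whole past of $x$ lies in $F$. If $E$ is empty, finitely many shadows cover $S^3$ and every small enough cap lies in one of them. Inflation then ends at a finite time, with finitely many physical bubbles. We call the histories with $E\neq\emptyset$ \emph{eternal}, and denote the set of them by $\Et$. We assume $\kappa<3$, since for $\kappa\geq3$ inflation ends with probability one \cite{BGR}.

Let $\Pi[\mathcal R]$ be the law of a Poisson sprinkling that leaves the region $\mathcal R$ empty. If $\mathcal R\subset\mathcal R'$ and $v(\mathcal R'\setminus\mathcal R)<\infty$, then
\begin{equation}\label{restrict}
\Pi[\mathcal R]\ \text{restricted to}\ \{\omega\cap\mathcal R'=\emptyset\}\ =\ e^{-\lambda v(\mathcal R'\setminus\mathcal R)}\,\Pi[\mathcal R'] .
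\end{equation}
Inflation that starts on a Cauchy surface $\Sigma$ has the law $\Pi[\Sigma^-]$, where $\Sigma^-$ is the past of $\Sigma$. This law is carried by the set $\Omega_\Sigma$ of histories with no nucleation in $\Sigma^-$.

For a future timelike or null vector $z$, define
\begin{equation}
W_z=\{P: z\cdot P>0\}.
\end{equation}
The future unit timelike vectors $n$ form a hyperbolic space $\HH^4$, and $W_n$ is the past of the \emph{throat} $n\cdot P=0$ of the corresponding closed slicing. For $o=(1,0)$ this throat is $t=0$. For null $x$, the region $W_x$ is the past of the point $x$, and its boundary is the surface at the infinite past of a flat slicing.

Now let
\begin{equation}
V(\Sigma)=v(\Sigma^-\setminus W_o)-v(W_o\setminus\Sigma^-)
\end{equation}
be the signed four-volume from the throat $t=0$ to $\Sigma$.

\result{Result 1}{There is a $\sigma$-finite measure $Q$ on $\Omega$ such that, for every Cauchy surface $\Sigma$,
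\begin{equation}\label{Q}
Q\ \text{restricted to}\ \Omega_\Sigma\ =\ e^{-\lambda V(\Sigma)}\,\Pi[\Sigma^-].
\end{equation}
It is invariant under $G$. Any measure whose restriction to each $\Omega_\Sigma$ is a finite multiple of $\Pi[\Sigma^-]$ is a multiple of $Q$.}

To see this, take two surfaces $\Sigma_1,\Sigma_2$, and let $\Sigma_3$ be the boundary of the union of their pasts. By Eqn.~(\ref{restrict}), both prescriptions reduce to $e^{-\lambda V(\Sigma_3)}\Pi[\Sigma_3^-]$ on the overlap $\Omega_{\Sigma_1}\cap\Omega_{\Sigma_2}$. The sets belonging to the surfaces $t=-L$ exhaust $\Omega$, so the prescriptions fit together into one measure. Conversely, agreement on the overlaps fixes the ratio of the two normalizations, which gives uniqueness.

For invariance, note that $P\mapsto-P$ preserves volume and exchanges $W_n\setminus W_o$ with $W_o\setminus W_n$, up to boundaries. Every throat therefore has $V=0$. Signed volumes add, so $V(g\Sigma)=V(\Sigma)$ for all $g\in G$, and Eqn.~(\ref{Q}) is invariant.

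The total weight of $Q$ is infinite, because $V\to-\infty$ as $\Sigma$ recedes. The symmetry is thus lost only when we insist on normalizing. A statement holds for $Q$-almost every history exactly when it holds with probability one for every initial Cauchy surface.

To go further we need to pick out a typical eternal point. The set $E(\omega)$ carries a natural finite measure $\mu_\omega$, the rescaled limit of the comoving volume not yet shadowed. Let $\sigma$ be the round probability measure on $S^3$. We prove the following in Appendix \ref{a:mu}.

\result{Lemma}{For almost every eternal history, $\mu_\omega$ is nonzero and has no atoms. Moreover, $Q(\Et)>0$ and
\begin{equation}\label{two}
Q(d\omega)\,\mu_\omega(dx)\,\mu_\omega(dy)=w(x,y)\,\sigma(dx)\,\sigma(dy)\ \Pi[W_x\cup W_y](d\omega).
\end{equation}
For any event $b$ of de~Sitter space, and for $x\cdot b<0$,
\begin{equation}\label{one}
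{\bf 1}_{\{b\in F(\omega)\}}\,Q(d\omega)\,\mu_\omega(dx)=w_b(x)\,\sigma(dx)\ \Pi[W_x\cup J^-(b)](d\omega).
\end{equation}
The weights $w(x,y)$, for $x\neq y$, and $w_b(x)$ are finite and positive.}

The law $\Pi_{xy}=\Pi[W_x\cup W_y]$ in Eqn.~(\ref{two}) is normalized, and it retains a time translation symmetry. Scale the two vectors so that $2x\cdot y=-1$. Let $g_s\in G$ send $x\to e^sx$ and $y\to e^{-s}y$, and fix the vectors orthogonal to both. Then $g_s$ preserves $\Pi_{xy}$. It multiplies $x\cdot P$ by $e^{-s}$, so for large $s$ it moves any compact subset of the open sprinkled region off itself. Disjoint regions are sprinkled independently. The flow $g_s$ is therefore mixing, and every event invariant under it has probability $0$ or $1$.

Now let $\A\subset\Omega$ be $G$-invariant. The number $\Pi_{xy}(\A)$ is $0$ or $1$. It does not depend on $x$ and $y$, since $G$ is transitive on pairs of distinct points of $S^3$. If it is $0$, Eqn.~(\ref{two}) shows that $\mu_\omega=0$ almost everywhere on $\A$, so $Q(\A\cap\Et)=0$ by the Lemma. If it is $1$, the same argument applies to the complement. We have proved a zero--one law.

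\result{Result 2}{A $G$-invariant property holds either for almost every eternal history or for almost none, according to whether its $\Pi_{xy}$-probability is $1$ or $0$.}

No covariant question about an eternal history has an answer that depends on the initial surface. This is the analogue for bubbles of the indistinguishability of infinite percolation clusters \cite{LS}.

\section{The Youngness Paradox and the Missing Clock}\label{s:clock}

We ask as little of a clock as possible. A \emph{time-ordering} of a history is a transitive relation $\preceq_\omega$ on $F(\omega)$ under which any two events are comparable, with ties allowed. We require that an event in the chronological future of another be strictly later. A rule assigning an ordering to each history in an invariant set is \emph{covariant} if
\begin{equation}
P\preceq_\omega P'\quad\Longleftrightarrow\quad gP\preceq_{g\omega}gP'\qquad\text{for all } g\in G .
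\end{equation}
The rule may be discontinuous and nonlocal, and it may use the fictitious bubbles.

Any spacelike foliation given by a time function defines such an ordering. So does the clock field $\chi$ of \cite{EL}, even if it is known only up to an additive constant. A preferred closed or flat slicing, specified by a timelike or null direction $z$, gives one too, since $-z\cdot P$ increases along every future timelike curve.

\result{Result 3}{Let $\A$ be a $G$-invariant set of histories with $Q(\A\cap\Et)>0$. Then
\begin{itemize}
\item[(i)] there is no covariant time-ordering on $\A$;
\item[(ii)] there is no covariant rule on $\A$ that selects a finite, nonempty set of bubbles.
\end{itemize}
By contrast, the histories in which inflation ends have a covariant time function, determined by their physical bubbles.}

By Result 2 we have $\Pi_{xy}(\A)=1$, so we may work with the law $\Pi_{xy}$. We will use one elementary fact several times. If a quantity $q(\omega)\in[-\infty,\infty]$ obeys $q(g_s\omega)=q(\omega)+s$, then $q=\pm\infty$ with probability one, because no finite measure on the real line other than zero is translation invariant.

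Suppose that a covariant ordering exists. Consider the geodesic
\begin{equation}
\gamma(s)=e^sx-e^{-s}y
\end{equation}
and its antipode $-\gamma(s)$. The first lies in $W_x$ and the second in $W_y$, so both remain in the false vacuum. As $s$ increases, $\gamma(s)$ runs into the future while $-\gamma(s)$ runs into the past. Consequently, if $\gamma(s)\preceq_\omega-\gamma(s)$, then $\gamma(r)$ is strictly earlier than $-\gamma(r)$ for all $r<s$. The two worldlines thus pass each other in the ordering at a well-defined parameter
\begin{equation}
s_*(\omega)=\sup\{s:\ \gamma(s)\preceq_\omega-\gamma(s)\}\in[-\infty,\infty].
\end{equation}
Since $g_s\gamma(r)=\gamma(r+s)$, covariance gives $s_*(g_s\omega)=s_*(\omega)+s$. Hence $s_*=\pm\infty$ with probability one. The event $s_*=+\infty$ is invariant under the flow, so its probability is $0$ or $1$.

There is also an element $j\in G$ that exchanges $x$ and $y$, namely a rotation by $\pi$ in a spacelike plane containing $x-y$ and orthogonal to $x+y$. It preserves $\Pi_{xy}$ and satisfies $j\gamma(s)=-\gamma(-s)$. It therefore exchanges the events $s_*=+\infty$ and $s_*=-\infty$, and each must have probability $1/2$. This contradiction proves (i).

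For (ii), every nucleation point has $x\cdot P<0$ with probability one. The maximum of $-\ln(-x\cdot P)$ over the selected bubbles would be finite, and it would shift by $s$ under $g_s$. This is impossible.

Finally, suppose that inflation ends. For $n\in\HH^4$, let $f(n)$ be the maximum of $n\cdot P$ over the finitely many physical bubbles. Their shadows cover $S^3$, so $\max_P\,(1,u)\cdot P$ has a positive lower bound, and $f(n)\to\infty$ as $n$ goes to infinity. The minimizers of $f$ thus form a nonempty compact set. Let $n(\omega)$ be its circumcenter, the center of the unique smallest ball containing it. Then $-n(\omega)\cdot P$ is a covariant time function. This completes the proof.

One might hope to evade (i) by ordering only the late part of the false vacuum. Suppose the ordering is defined on a covariantly specified subset of $F$ containing a final segment of each timelike geodesic that stays in $F$ forever. The parameter after which $\gamma$ remains in this subset is less than $+\infty$ and shifts under $g_s$, so it equals $-\infty$. The same argument applies to the antipode. Both worldlines then lie wholly in the subset, and the proof goes through.

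Nor does it help to let the rule consult a random spectator field $\zeta$ that is independent of the bubbles and has a $G$-invariant probability law. Because $g_s$ is mixing on the bubbles, the flow-invariant event $s_*=+\infty$ would depend on $\zeta$ alone. Moore's theorem \cite{Moore} states that, in a unitary representation of a connected simple Lie group with finite center, a vector fixed by a noncompact closed subgroup is fixed by the whole group. The event would then be invariant under $j$, whereas $j$ exchanges it with its complement.

We can now answer the objection recorded in \cite{EL}. Every individual pattern of bubbles breaks the symmetry, but an eternal pattern does not supply a clock. By (ii) there is also no covariant first bubble and no covariant finite cutoff. There is not even a covariant probability distribution over the pockets of a history, since its most probable pockets would form a finite set. Any comparison between the numbers of young and old pockets requires further input.

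The ambiguity remains if we allow only slicings whose initial surface is free of bubbles. The throats consistent with a history form the convex set
\begin{equation}\label{C}
C(\omega)=\{n\in\HH^4:\ n\cdot P\leq0\ \text{for all }P\in\omega\}.
\end{equation}
All throats have $V=0$, so Eqn.~(\ref{Q}) assigns the history exactly the same likelihood under each of them. Consider the bubbles that nucleate strictly first in the closed slicing of some $n\in C(\omega)$. This set is covariant. It is nonempty for almost every eternal history, by Result 2, and so it is infinite, by (ii). Infinitely many pockets have an equally good claim to be the oldest.

\section{How Much Memory Persists?}\label{s:mem}

GGV forbid nucleation before the beginning of a flat slicing (see also \cite{AG}), and require the nucleation point $b$ of a reference bubble to lie in the false vacuum. In our notation, the other bubbles have the law
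\begin{equation}
\Pi[W_x\cup J^-(b)],\qquad x\cdot b<0 .
\end{equation}
This is the law that appears in Eqn.~(\ref{one}). Their ensemble is thus the invariant one, with a typical eternal point $x$ marked. The preferred frame belongs to the mark.

It follows that Results 2 and 3 also apply to the GGV ensemble. Indeed, $G$ is transitive on the pairs $(b,x)$, so the probability of an invariant event does not depend on the pair. If the event has $Q$-measure zero, Eqn.~(\ref{one}) shows that this probability vanishes. Adjoining $b$ to the history changes nothing, because adding a smoothly distributed point to a sprinkling leaves null events null.

Suppose now that $x$ is unknown, with a prior density $\rho(x)$ relative to $\sigma$. By Eqn.~(\ref{one}), its distribution given the entire history is proportional to $\rho(x)\,w_b(x)^{-1}\mu_\omega(dx)$. This has no atoms. Any attempt to name $x$ exactly fails with probability one, whether or not it is covariant.

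Observers inside the reference bubble know much less than the entire history. The future unit timelike vectors at $b$ form a space $\HH^3$, which labels the comoving positions in the open universe in units of its curvature radius. Scaling $x$ so that $x\cdot b=-1$, we can write
\begin{equation}
x=c-b,\qquad c\in\HH^3 .
\end{equation}
The vector $c$ is the velocity at $b$ of the preferred congruence, so it is the center found by GGV.

An outside bubble can influence the reference bubble only if their shadows overlap. In the GGV ensemble this requires $|b\cdot P|<1$. We grant the observers complete knowledge of all nucleations in this region, and call the law of these data $\Pi_c$. Anything they actually see, at any place or time, depends on $c$ only through these data. We parametrize the region as in \cite{FKNS},
\begin{equation}\label{coords}
P=b\tanh X+\frac{p}{\cosh X},\qquad dv=\frac{dX}{\cosh^4X}\,dv_3(p),
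\end{equation}
where $p$ is a unit spacelike vector orthogonal to $b$, and $v_3$ is the volume on the three-dimensional de~Sitter space of such vectors. The center $c$ forbids nucleation exactly where $c\cdot p>\sinh X$.

Call a point $c'$ \emph{admissible} if none of the data lie in the region it forbids. This depends only on the physical bubbles, since a fictitious shadow lies inside a physical one. Let $c$ and $c'$ be a distance $\xi$ apart. We show in Appendix \ref{a:vol} that the region allowed by one and forbidden by the other has four-volume
\begin{equation}\label{vol}
\frac{4\pi}{3}\,h(\xi),\qquad h(\xi)=\xi+\tanh\frac{\xi}{2}.
\end{equation}
By Eqn.~(\ref{restrict}), the laws $\Pi_c$ and $\Pi_{c'}$ coincide on the event that both points are admissible, which has probability $e^{-\kappa h(\xi)}$. Off this event they are mutually singular. Their total variation distance is therefore known exactly.

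\result{Result 4}{For two centers a distance $\xi$ apart,
\begin{equation}\label{TV}
\sup_{\mathcal B}\,|\Pi_c(\mathcal B)-\Pi_{c'}(\mathcal B)|=1-\exp\left[-\kappa\left(\xi+\tanh\frac{\xi}{2}\right)\right],
\end{equation}
where the supremum runs over all events $\mathcal B$ determined by the collision data.}

The bubble suffers infinitely many collisions, but only finitely many of them can discriminate between two given centers. Unlike the estimate in \cite{FKNS}, Eqn.~(\ref{TV}) involves no observation time and no assumption about the interior cosmology.

We can also find the best accuracy with which the center can be located. An \emph{estimator} $\hat c$ is any function of the data with values in $\HH^3$, not necessarily covariant. We write $d$ for hyperbolic distance.

\result{Result 5}{For every $z>0$,
\begin{equation}\label{minimax}
\lim_{\kappa\to0}\ \inf_{\hat c}\ \sup_{c}\ \Pi_c\left(d(\hat c,c)>\frac{z}{\kappa}\right)=e^{-z}.
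\end{equation}}

For the lower bound, put $r=z/\kappa$, fix any point $c_0$, and let $c$ range over the sphere of radius $r+\Delta$ about $c_0$. Eqn.~(\ref{TV}) gives
\begin{equation}
\Pi_c\big(d(\hat c,c)>r\big)\ \geq\ e^{-\kappa(r+\Delta+1)}-\Pi_{c_0}\big(d(\hat c,c)\leq r\big).
\end{equation}
Two points of the sphere at angle $\theta$ can lie in one ball of radius $r$ only if $\sin(\theta/2)\sinh(r+\Delta)\leq\sinh r$. Such a ball therefore contains at most a fraction $e^{-2\Delta}$ of the sphere. Averaging over $c$, we find that some $c$ has an error probability of at least $e^{-z-\kappa(\Delta+1)}-e^{-2\Delta}$. Now send $\kappa\to0$ and then $\Delta\to\infty$.

For the upper bound, let $Z$ be the closed convex hull of the admissible points, and let $\hat c$ be the point of $Z$ nearest to $c_0$. The true center lies in $Z$, so the triangle with vertices $c,\hat c,c_0$ has an angle of at least $\pi/2$ at $\hat c$, or is degenerate. In hyperbolic space this puts $\hat c$ within $\ln(1+\sqrt2)<1$ of the segment from $c$ to $c_0$. Suppose that $d(\hat c,c)>r>1$, and let $c_1$ be the point of that segment at distance $r-1$ from $c$. The distance to $Z$ is a convex function, so $c_1$ lies within distance $1$ of $Z$.

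Fix $X_0>0$. For each nucleation with $|X|\leq X_0$, the convex set $\{c':c'\cdot p\leq\sinh X_0\}$ contains $Z$, and hence $c_1\cdot p\leq\sinh(X_0+1)$. There can thus be no nucleation in the region
\begin{equation}
|X|\leq X_0,\qquad c\cdot p\leq-\sinh X_0,\qquad c_1\cdot p>\sinh(X_0+1),
\end{equation}
although $c$ allows all of it. By Eqn.~(\ref{v3}) below, the set $c\cdot p\leq0<c_1\cdot p$ has $v_3=\pi(r-1)$. Imposing the stronger inequalities removes parts of two compact slabs, whose volumes depend only on $X_0$. Uniformly in $c$, the error probability is then at most
\begin{equation}
\exp\left[-\lambda\big(\pi r-{\rm const}(X_0)\big)\int_{-X_0}^{X_0}\frac{dX}{\cosh^4X}\right].
\end{equation}
The integral tends to $4/3$. Sending $\kappa\to0$ and then $X_0\to\infty$ gives $e^{-z}$, which proves Eqn.~(\ref{minimax}).

The anisotropy found by GGV is a true property of their ensemble, and observers very far from the center can still learn in which direction it lies. However, the center is smeared over some $1/\kappa$ curvature radii. This is enormous compared with the distance to the nearest collision, which is of order $\ln(1/\lambda)$ \cite{GGV}.

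\section{Conclusion}

We have shown that false vacuum inflation with terminal bubbles has a de~Sitter invariant formulation, in which choosing an initial Cauchy surface amounts to conditioning a single measure. The bubbles define a covariant clock when inflation ends, and almost surely define none when it is eternal. This extends the argument of \cite{EL} from pairs of bubbles in an unperturbed background to complete histories, including their collisions and their initial conditions. It also shows that the center of a bubble is a parameter of the GGV ensemble which no amount of collision data can fix sharply.

These results do not solve the measure problem. A physical field in a non-invariant state, such as the vector field of \cite{EL}, can still provide a clock, and the youngness bias in that clock's time is then real. What we have excluded is that the nucleation process provides one by itself. Our proofs assume a single parent vacuum, bubbles of zero initial size, and a background that is unaffected outside them. It would be interesting to know whether the invariant ensemble survives when the bubbles can themselves inflate and decay.

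\appendix

\section{The measure on the eternal set}\label{a:mu}

We prove the Lemma of Section \ref{s:ens}. Let $D_T\subset S^3$ be the closed set left uncovered by the bubbles with $t<T$, and define, for integer $T\geq0$,
\begin{equation}
\mu_T=e^{\ell(T)}\,{\bf 1}_{D_T}\,\sigma,\qquad \ell(T)=\lambda\,v(W_x\cap\{0<t<T\}).
\end{equation}
The slice of $W_x$ at time $t\geq0$ has volume
\begin{equation}
2\pi(\theta_t-\sin\theta_t\cos\theta_t)\cosh^3t=\frac{4\pi}{3}+O(e^{-2t}).
\end{equation}
A shadow covers two points an angle $\theta$ apart only if $\theta<2\theta_t\leq4e^{-t}$. Hence, for $N\geq0$ and a constant $k$ independent of $N$,
\begin{equation}\label{kernel}
K_N(x,y)\equiv e^{\lambda v(W_x\cap W_y\cap\{t>N\})}\leq k\,\max\left\{1,\left(4e^{-N}/\theta\right)^{\kappa}\right\}.
\end{equation}
This is integrable because $\kappa<3$.

Let $\Omega_L$ be the set of histories with no nucleation before $t=-L$. On $\Omega_L$, the integral of a continuous function against $\mu_T$ is a martingale in $T$, and Eqn.~(\ref{kernel}) bounds it in $L^2$. So $\mu_T$ converges weakly, almost everywhere, to a measure $\mu_\omega$ carried by $E(\omega)$, and these integrals converge in $L^2$. The mean total mass is positive, so $Q(\Et)>0$.

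Let $f$ be a bounded function of the nucleations before some fixed time. For $T$ beyond that time, Eqns.~(\ref{restrict}) and (\ref{Q}) give
\begin{align}
\int_{\Omega_L}dQ\,f\,\mu_T(dx)&=e^{\lambda v(\{-L<t<0\}\setminus W_x)}\ \Pi[\{t<-L\}\cup W_x](f)\ \sigma(dx),\label{m1}\\
\int_{\Omega_L}dQ\,f\,\mu_T(dx)\mu_T(dy)&=e^{\lambda v(\{-L<t<0\}\setminus(W_x\cup W_y))+\lambda v(W_x\cap W_y\cap\{0<t<T\})}\nonumber\\
&\qquad\times\Pi[\{t<-L\}\cup W_x\cup W_y](f)\ \sigma(dx)\sigma(dy).\label{m2}
\end{align}
We let $T\to\infty$, using $L^2$ convergence, and extend to all bounded $f$ by the monotone class theorem. The limit of Eqn.~(\ref{m2}) gives no weight to $x=y$, so $\mu_\omega$ has no atoms.

A very early shadow misses only a very small cap, which cannot contain both $x$ and $y$. The complement of $W_x\cup W_y$ is therefore bounded below in $t$, and the right side of Eqn.~(\ref{m2}) is independent of $L$ once $L$ is large. Monotone convergence in $L$ gives Eqn.~(\ref{two}), with $0<w<\infty$. Similarly, if $x\cdot b<0$, a very small cap cannot both contain $x$ and meet $B_b$, so the complement of $W_x\cup J^-(b)$ is bounded below in $t$. Restricting the limit of Eqn.~(\ref{m1}) to $b\in F(\omega)$ and letting $L\to\infty$ gives Eqn.~(\ref{one}).

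It remains to show that $\mu_\omega\neq0$ for almost every eternal history. The difficulty is that $D_T$ might consist of ever thinner slivers. We exclude this in three steps, using the covariant set
\begin{equation}
C_1(\omega)=\{m\in\HH^4:\ m\cdot P\leq-\sinh1\ \text{for all }P\in\omega\}\subset C(\omega).
\end{equation}
Note that $o\in C_1$ exactly when there is no nucleation before $t=1$.

\medskip\noindent{\em Step 1. For almost every eternal history, $C_1$ is empty or unbounded.}
Let $\A$ be the set of eternal histories with $C_1$ nonempty and bounded, and let $m(\omega)$ be the circumcenter of $C_1$. On $\A$, the set $C$ of Eqn.~(\ref{C}) contains the ray from any of its points to any point of $E$. Its unit neighborhood therefore has infinite volume. Define
\begin{equation}
\phi(n,n')=Q\big(\omega\in\A:\ d(n,C)\leq1,\ d(n',m)\leq1\big).
\end{equation}
By invariance $\phi$ depends only on $d(n,n')$, so $\int\phi(o,n)\,dn=\int\phi(n,o)\,dn$. If $d(o,C)\leq1$, there is no nucleation before $t=-1$, since $n\cdot P\geq-\sinh(t+d(o,n))$. The first integral is thus at most $Q(\Omega_{L=1})$ times the volume of a unit ball, and is finite. The second is infinite unless $Q(\omega\in\A:\ d(o,m)\leq1)=0$. Covering $\HH^4$ by countably many unit balls gives $Q(\A)=0$.

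\medskip\noindent{\em Step 2. Under $\Pi[\{t<1\}]$, if $C_1$ is unbounded then $\mu_\omega\neq0$ almost surely.}
Take $m=(\cosh R,\ u\sinh R)\in C_1$. Suppose that a bubble with $1\leq t\leq R$ has a shadow meeting the cap of radius $e^{-R}$ about $u$. The angle $\theta$ from $u$ to the center of that shadow obeys
\begin{equation}
\cos\theta\geq\cos(\theta_t+e^{-R})\geq\tanh t-\frac{e^{-R}}{\cosh t}-\frac{e^{-2R}}{2}.
\end{equation}
Then
\begin{equation}
-m\cdot P=\cosh R\sinh t-\sinh R\cosh t\cos\theta\leq\frac12+\frac12+\frac18<\sinh1,
\end{equation}
which contradicts $m\in C_1$. So if $C_1$ is unbounded, $D_N$ contains a cap $U$ of radius $e^{-N-1}$ for infinitely many integers $N$.

Condition on the nucleations before time $N$, and suppose that $D_N$ contains such a cap. The martingale $\mu_T(U)/\mu_N(U)$ has mean $1$. Its second moment is at most the average of $K_N$ over $U\times U$, which by Eqn.~(\ref{kernel}) is bounded independently of $N$. By the Cauchy--Schwarz inequality, the conditional probability that $\mu_\omega\neq0$ is at least a fixed positive number. L\'evy's zero--one law says that this conditional probability tends to the indicator of $\mu_\omega\neq0$, which proves the claim.

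\medskip\noindent{\em Step 3. The general case.}
Split a history into its late part $\omega^+$, with $t\geq1$, and its finitely many early points. We first note that, almost surely, a nonempty $E$ meets the interior of $D_1$. To see this, hold $\omega^+$ fixed and shift all the early times by a common amount. The early shadows shrink strictly as the shift increases. There is thus at most one shift for which their closures cover $E(\omega^+)$ while the open shadows do not. The times have a joint density, so this case has probability zero.

Suppose now that eternal histories with $\mu_\omega=0$ have positive measure. We can then choose, from a countable family, open caps $U$ and $U'$ with $\overline U\subset U'$ such that a set of these histories of positive measure has $U'\subset D_1$ and $E\cap U\neq\emptyset$. On $U'$ the measures of $\omega$ and $\omega^+$ agree. Hence, with positive $\Pi[\{t<1\}]$-probability, the eternal set meets $U$ and $\mu_\omega(U')=0$.

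Add finitely many smoothly distributed nucleations with $t>1$ whose shadows cover $S^3\setminus U'$ and miss $\overline U$. The resulting law is absolutely continuous with respect to $\Pi[\{t<1\}]$. So, with positive probability under that law, the history is eternal, has $o\in C_1$, and has $\mu_\omega=0$. By Step 1 its set $C_1$ is unbounded, which contradicts Step 2. The Lemma follows.

\section{Four-volume between two initial surfaces}\label{a:vol}

We derive Eqn.~(\ref{vol}). Choose a frame at $b$ in which
\begin{equation}
c,\,c'=\big(\cosh(\xi/2),\ \pm\sinh(\xi/2),\ 0,\ 0\big),\qquad p=(-\alpha,\ \beta,\ p_\perp).
\end{equation}
Integrating over the direction of $p_\perp$ gives $dv_3=2\pi\,d\alpha\,d\beta$ on the region $\beta^2\leq1+\alpha^2$. At fixed $X$, the set allowed by $c'$ and forbidden by $c$ is the wedge
\begin{equation}
\alpha\cosh\frac\xi2-\beta\sinh\frac\xi2\ \leq\ \sinh X\ <\ \alpha\cosh\frac\xi2+\beta\sinh\frac\xi2 .
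\end{equation}
Its vertex is at $\alpha_0=\sinh X/\cosh(\xi/2)$, $\beta=0$. It is closed off by the arc $(\alpha,\beta)=(\sinh\tau,\cosh\tau)$ with $|\tau-X|\leq\xi/2$.

We compute its area from $\frac12\oint(\beta\,d\alpha-\alpha\,d\beta)$. The arc contributes $\xi/2$, and the two straight sides contribute
\begin{equation}
\frac{\alpha_0}{2}\left[\cosh\left(X+\frac\xi2\right)-\cosh\left(X-\frac\xi2\right)\right]=\sinh^2X\,\tanh\frac\xi2 .
\end{equation}
Thus
\begin{equation}\label{v3}
v_3=\pi\xi+2\pi\sinh^2X\,\tanh\frac\xi2 .
\end{equation}
Finally, we integrate with the weight in Eqn.~(\ref{coords}), using
\begin{equation}
\int_{-\infty}^{\infty}\frac{dX}{\cosh^4X}=\frac43,\qquad\int_{-\infty}^{\infty}\frac{\sinh^2X\,dX}{\cosh^4X}=\frac23 .
\end{equation}
The result is $(4\pi/3)\,[\xi+\tanh(\xi/2)]$, which is Eqn.~(\ref{vol}).

\end{document}
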